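# Scaling functions and transience: a classification of covariant wavelet systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen attach a covariant system to a filter. For nonsingular scalar filters they give a solenoid model and describe the intertwiners. We classify the systems attached to all scalar and matrix filters, singular or not, and prove that every system on our list occurs. This gives the exact number of scaling functions that a system needs. We also prove a sharp lower bound on the number of generators of a wavelet frame. In particular, the Cantor and Sierpinski gasket wavelet spaces have no single wavelet, which answers a question of Baggett, Merrill, Packer and Ramsay for these spaces.

## 1. Setting and results

### Setting

As in [DJ], $X$ is a compact metric space and $r:X\to X$ is Borel, onto and finite-to-one. The probability measure $\mu$ is strongly invariant:
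$$\int \mathcal Lg\,d\mu=\int g\,d\mu,\qquad \mathcal Lg(x)=\frac1{\#r^{-1}(x)}\sum_{ry=x}g(y).$$
In particular, $r$ preserves $\mu$.

A *covariant system* $(H,U,\pi)$ consists of a separable Hilbert space, a unitary $U$, and a normal unital representation $\pi$ of $L^\infty(\mu)$ with $U\pi(g)U^{-1}=\pi(g\circ r)$.

A *core* is a closed $\pi$-invariant subspace $V$ with $UV\subset V$ and $\bigcup_n U^{-n}V$ dense. Write $V=\int^\oplus V_x\,d\mu$ and $d_V(x)=\dim V_x$. A system is determined by the restrictions of $U$ and $\pi$ to a core [DJ, Theorem 3.7].

A *filter pair of size $d$* is a pair $(M,h)$ of measurable $d\times d$ matrix functions, with $h\ge0$ integrable and $\mathcal L(M^*hM)=h$. Its system $H(M,h)$ has the core $L^2(h\,d\mu;\mathbb C^d)$, on which $U\xi=M\,(\xi\circ r)$ [DJ, Corollaries 3.6 and 3.9]. The $d$ constant coordinate sections are its *scaling functions*.

The solenoid is
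$$\hat X=\{z=(x_n)_{n\in\mathbb Z}: rx_{n+1}=x_n\},\qquad (\hat rz)_n=x_{n-1}.$$
Let $\mathcal F_n$ be the $\sigma$-algebra generated by $x_n$; these increase with $n$. Let $\bar\mu$ be the $\hat r$-invariant probability under which every $x_n$ has law $\mu$.

By Kolmogorov's extension theorem, a covariant system has a unique projection-valued measure $\Pi$ on $\hat X$ with $\Pi(g(x_n))=U^{-n}\pi(g)U^n$. It satisfies $U\Pi(f)U^{-1}=\Pi(f\circ\hat r)$. Let $\nu$ be a finite scalar spectral measure of $\Pi$, and let $q(z)\in\{1,2,\dots,\infty\}$ be its multiplicity function. Then $\nu$ is quasi-invariant and $q$ is invariant.

Call $A\subset X$ *sweeping* if almost every forward orbit meets $A$. For ergodic $r$ this means $\mu(A)>0$.

**Definition.** A system is *transient* if there is a sweeping set $A$ such that, for $\nu$-a.e. $z$, only finitely many $n\ge0$ have $x_n\in A$.

A system is *flat* if it is isomorphic to
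$$L^2(\bar\mu;\mathbb C^{k(x_0)}),\qquad U\xi(z)=C(x_0)\xi(\hat rz),\qquad \pi(g)\xi=g(x_0)\xi .$$
Here the *rank* $k:X\to\{0,1,2,\dots\}$ is $r$-invariant, and $C(x)$ is a unitary matrix of size $k(x)$.

### Previous results

* Dutkay and Jorgensen [DJ, Theorems 5.5 and 7.2] realize $H(m,h)$ on $\hat X$ and identify intertwiners with cocycles, for scalar $m\neq0$ a.e.
* Dutkay and Røysland [DR] give a solenoid model for a.e. invertible matrix filters and describe the commutant by harmonic maps.
* Dutkay and Silvestrov [DS] prove reducibility for scalar filters of nonconstant modulus.
* The strongest structure theorem I know is that of Dutkay, Jorgensen and Silvestrov [DJS]. They assume that $r$ is ergodic, $m$ is scalar, $h=1$, $|m|\not\equiv1$ and $\log|m|\in L^1$. They show that $\hat r$ has a fundamental domain and decompose the system into irreducibles.
* Baggett, Furst, Merrill and Packer [BFMP] classify systems *together with a chosen core*. This does not decide when two filters give the same system, or which systems have a filter.
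* Baggett, Merrill, Packer and Ramsay [BMPR, Introduction] leave open whether the inflated fractal spaces support a single wavelet. They exclude only wavelets of minimally supported frequency type.

### New results

**Theorem A (structure).** For a covariant system the following are equivalent.

1. It has a core $V$ for which $\{d_V<\infty\}$ is sweeping.
2. It has a core with $d_V<\infty$ a.e.
3. It is the direct sum of a flat system $H_\flat$ and a transient system $H_t$.

The decomposition is unique. If $V$ is as in (1), then $H_\flat$ is generated by a rank $k$ subfield of $V$ on which the filter of $V$ (see §2) is unitary. The spectral data $(\nu_t,q_t)$ of $H_t$ satisfy
$$k(x_0)+q_t(z)\le\liminf_{n\to\infty}d_V(x_n)\qquad \nu_t\text{-a.e.}\tag{1.1}$$

This applies to every $H(M,h)$, with no assumption of ergodicity, invertibility or logarithmic integrability.

**Theorem B (models and intertwiners).**

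1. A transient system is isomorphic to
$$L^2(\lambda;\mathbb C^{q(z)}),\qquad U\xi=\xi\circ\hat r,\qquad \pi(g)\xi=g(x_0)\xi,\tag{1.2}$$
where $\lambda\sim\nu$ is $\sigma$-finite and invariant and has a fundamental domain. Intertwiners between transient systems are the bounded $\hat r$-invariant operator fields. The pair $([\nu],q)$ is a complete invariant.
2. Intertwiners between flat systems are the bounded matrix functions $\Phi$ **on $X$** with $\Phi C=C'(\Phi\circ r)$.
3. There are no nonzero intertwiners between a flat and a transient system.

**Theorem C (converse and normal form).** Let $r$ be ergodic. A nonzero covariant system comes from a filter pair of size $d$ if and only if it has the form $H_\flat\oplus H_t$ with
$$k+p\le d,\qquad p=\operatorname{ess\,sup}q_t\quad(p=0\text{ if }H_t=0).$$
It is then isomorphic to $H(C\oplus m_1\oplus\dots\oplus m_p,\ I)$, where $C$ is unitary of size $k$ and the $m_i$ are scalar filters with $m_i>0$ a.e.

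So the least number of scaling functions is exactly $k+p$. The systems of scalar filters are exactly the flat systems of rank one and the transient systems of multiplicity one. The $m_i$ are only measurable in general; they are bounded if $\#r^{-1}(x)$ is bounded. Transience cannot be replaced by the existence of a fundamental domain (§5).

For the last theorem, let $X$ be a torus with Haar measure, and let $r$ be given by an expansive integer matrix with $|\det|=N$. A *wavelet frame with $L$ generators* is a frame
$$\{U^{-j}\pi(\chi)\psi_l:\ j\in\mathbb Z,\ \chi\text{ a character of }X,\ 1\le l\le L\}.$$

**Theorem D (number of wavelets).** Let $m$ be continuous with finitely many zeros, $\mathcal L|m|^2=1$ and $|m|\not\equiv1$. Suppose there is no periodic orbit on which $|m|^2\equiv N$. If the sum of $s$ copies of $H(m,1)$ has a wavelet frame with $L$ generators and bounds $0<a\le b$, then
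$$L\,b/a\ \ge\ s(N-1).$$
The bound is attained by an orthonormal wavelet basis.

**Corollary.** Let $\mathcal D\subset\{0,\dots,N-1\}$ with $2\le\#\mathcal D<N$. In the inflated fractal space with dilation $N$ and digits $\mathcal D$, the least number of generators of a tight wavelet frame, or of an orthonormal wavelet basis, is $N-1\ge2$. In the Sierpinski gasket space it is $3$. None of these spaces has a single wavelet.

I do not treat higher-dimensional fractals whose filters have infinitely many zeros.

## 2. Preliminaries

Decompose $H=\int^\oplus H_x\,d\mu$ over $\pi$, and put $[f,f'](x)=\langle f(x),f'(x)\rangle$. The identity $\langle f,\pi(g)f'\rangle=\langle Uf,\pi(g\circ r)Uf'\rangle$ gives
$$[f,f']=\mathcal L[Uf,Uf'].\tag{2.1}$$

Given a core $V$, choose measurable orthonormal bases $e_i(x)$ of $V_x$, with $e_i(x)=0$ for $i>d_V(x)$. Define the *filter* $M(y):V_{ry}\to V_y$ by $M(y)e_i(ry)=(Ue_i)(y)$. By (2.1),
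$$\sum_{ry=x}\|M(y)v\|^2=\#r^{-1}(x)\,\|v\|^2,$$
so almost every $M(y)$ is bounded. For $\xi\in V$ and $n\ge0$ we have
$$U^n\xi=M_n\,(\xi\circ r^n),\qquad M_n(x)=M(x)M(rx)\cdots M(r^{n-1}x),$$
and hence
$$\|\Pi(x_n\in Y)\xi\|^2=\int_Y\|M_n(x)\xi(r^nx)\|^2\,d\mu(x).\tag{2.2}$$

The next lemma extends the familiar liminf condition on wavelet dimension functions [BRS].

**Lemma 1.** Let $S,T\ge0$ be bounded operators commuting with $\pi$, with $S+T\ge aI$ and $a>0$. Suppose $T_n=U^{-n}TU^n$ decreases strongly to $0$. Then
$$\liminf_{n\to\infty}\operatorname{tr}S(x_n)\ge a\,q(z)\qquad\nu\text{-a.e.}$$

*Proof.* Fix an integer $s\geq 1$, and let $\nu_s$ be the restriction of $\nu$ to $\{q\ge s\}$. Choose $f_1,\dots,f_s$ with $\langle f_i,\Pi(E)f_j\rangle=\delta_{ij}\nu_s(E)$. If $w_n\mu$ is the law of $x_n$ under $\nu_s$, then $[U^nf_i,U^nf_j]=\delta_{ij}w_n$.

Since $T_n$ commutes with $\Pi(E)$ for $E\in\mathcal F_n$, there is an $\mathcal F_n$-measurable $Z_n\ge0$ with
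$$\int_E Z_n\,d\nu_s=\sum_i\langle\Pi(E)f_i,T_n\Pi(E)f_i\rangle\qquad(E\in\mathcal F_n).$$
As $T_n\downarrow0$, the sequence $Z_n$ is a supermartingale whose integrals tend to $0$. Thus $Z_n\to0$ a.e.

For $E=\{x_n\in Y\}$, apply $S+T\ge aI$ to the vectors $\pi(1_Y)U^nf_i$ and sum over $i$:
$$as\,\nu_s(E)\le\int_Y w_n\operatorname{tr}S\,d\mu+\int_EZ_n\,d\nu_s=\int_E\big(\operatorname{tr}S(x_n)+Z_n\big)\,d\nu_s .$$
So $\operatorname{tr}S(x_n)\ge as-Z_n$ $\nu_s$-a.e. Let $n\to\infty$. ∎

We also use three classical theorems. In the first two, $\rho$ preserves a finite measure and need not be invertible or ergodic; see [Ru, §1].

* **Kingman.** If $f_{i+j}\le f_i+f_j\circ\rho^i$ and $f_1^+\in L^1$, then $f_j/j$ converges a.e. in $[-\infty,\infty)$. The integral of the limit is $\inf_j\int f_j/j$.
* **Oseledets.** Let $B$ be a square matrix function with $\log^+\|B\|\in L^1$, and put $B_j(x)=B(x)\cdots B(\rho^{j-1}x)$. Then $\Lambda_x=\lim_j(B_jB_j^*)^{1/2j}$ exists a.e. For $v\ne0$, the numbers $\|B_j(x)^*v\|^{1/j}$ tend to the largest eigenvalue of $\Lambda_x$ in whose eigenspace $v$ has a nonzero component.
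* **Kac.** If $A$ is sweeping, with return time $\tau$, then the return map $\rho=r^\tau$ preserves $\mu|_A$, and $\int_X g\,d\mu=\int_A\sum_{i<\tau}g\circ r^i\,d\mu$ for $g\ge0$.

For sweeping $A$ we write $\sigma(x)=\min\{n\ge0:r^nx\in A\}$.

## 3. Proof of Theorem A, (1) ⇒ (3)

If $Y$ is $r$-invariant, then $\pi(1_Y)$ commutes with the system and preserves $V$. We may therefore split $X$ into countably many invariant sets and treat each separately, with $\mu$ renormalized. Every set $A$ sweeps $\bigcup_{n\ge0}r^{-n}A$, and this union is invariant modulo null sets.

So we may assume that $d_V$ equals a finite constant $d$ on a sweeping set $A$. Let $\tau$ and $\rho$ be its return time and return map. Put
$$B(x)=M_{\tau(x)}(x):V_{\rho x}\to V_x,\qquad B_j(x)=B(x)\cdots B(\rho^{j-1}x).$$

**Step 1: the directions with exponent zero.** Fix $j\ge1$, and let $Y_n\subset A$ be the set where the $j$-th return time equals $n$. The event $\{x_n\in Y_n\}$ says that $x_0\in A$ and that $n$ is the $j$-th positive index with $x_n\in A$. These events are disjoint. By (2.2),
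$$\int_A\|B_j(x)\xi(\rho^jx)\|^2d\mu\le\|\xi\|^2\qquad(\xi\in\pi(1_A)V).$$
Summing over the sections $1_Ae_i$ gives $\int_A\|B_j\|_{HS}^2\,d\mu\le d\mu(A)$. So Oseledets' theorem applies. By Borel–Cantelli, $\limsup_j\|B_j\|^{1/j}\le1$ a.e., and so $\Lambda_x\le I$.

For $x\in A$ put $K_x=\ker(\Lambda_x-I)$. Then $K_x^\perp$ consists of the $v$ for which $\|B_j(x)^*v\|$ decays exponentially. Hence $v\in K_x^\perp$ if and only if $B(x)^*v\in K_{\rho x}^\perp$. Equivalently,
$$K_x=B(x)K_{\rho x}.$$
Thus $\dim K_x\le\dim K_{\rho x}$, with equality a.e. because $\rho$ preserves measure. After splitting $X$ again, $\dim K_x$ is a constant $k$. With respect to $K\oplus K^\perp$,
$$B_j=\begin{pmatrix}D_j&R_j\\0&Q_j\end{pmatrix},$$
where $D_j$ is invertible and $\|Q_j(x)\|$ decays exponentially for a.e. $x$.

If $k=0$, set $K=H_\flat=0$ and go to Step 4.

**Step 2: $\int_A\log|\det D_1|\,d\mu=0$.** This is a standard property of triangular cocycles, and we include a proof. Let $B_j^\varepsilon$ be $B_j$ with $R_j$ replaced by $\varepsilon R_j$. For $\varepsilon>0$ this cocycle is conjugate to $B_j$ by $\varepsilon I\oplus I$. Therefore $\frac1j\log\|\wedge^kB_j^\varepsilon\|\to0$ a.e., and Kingman's theorem gives
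$$\int_A\log\|\wedge^kB_j^\varepsilon\|\,d\mu\ge0\quad\text{for every }j.$$
For $\varepsilon\le1$ the integrand is at most $k\log^+\|B_j\|_{HS}$. By Fatou's lemma the inequality also holds at $\varepsilon=0$.

By Kingman's theorem again, $\lim_j\frac1j\log\|\wedge^kB_j^0\|$ has nonnegative integral. This limit is at most $0$, because $\|B_j^0\|\le\|B_j\|$. So it vanishes a.e. Now
$$|\det D_j|\le\|\wedge^kB_j^0\|\le\max\big(|\det D_j|,\ \|Q_j\|\,\|B_j\|^{k-1}\big),$$
and the last entry decays exponentially. Hence $\frac1j\log|\det D_j|\to0$ a.e. Kingman's theorem, applied to this additive sequence, proves the claim.

**Step 3: the flat summand.** Extend $K$ to $X$ by $K_x=M_{\sigma(x)}(x)K_{r^{\sigma(x)}x}$. Then $K_x=M(x)K_{rx}$ a.e.: off $A$ by definition, and on $A$ by Step 1. As before, $\dim K_x$ is invariant, so it equals $k$.

Let $C(x)$ be the matrix of $M(x):K_{rx}\to K_x$ in measurable orthonormal bases. Since $U$ is isometric, $\int\operatorname{tr}C^*C\,d\mu=k$. In particular, $\log|\det C|$ has integrable positive part. By Kac's formula and Step 2, $\int\log|\det C|\,d\mu=0$. Therefore
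$$\int\big(\operatorname{tr}C^*C-k-\log\det C^*C\big)\,d\mu=0 .$$
The integrand is the sum of $u-1-\log u$ over the eigenvalues $u$ of $C^*C$. Each term is nonnegative and vanishes only at $u=1$. So $C$ is unitary a.e.

Put $K=\int^\oplus K_x\,d\mu\subset V$ and $H_\flat=\overline{\bigcup_n U^{-n}K}$. This subspace reduces $U$ and $\pi$. The flat system defined by $C$ has the functions of $x_0$ as a core, and that core is isomorphic to $K$. Hence $H_\flat$ is flat.

**Step 4: the complement is transient.** We use Borel–Cantelli, as [DJS] do in the scalar case. Let $P$ be the projection onto $H_t=H_\flat^\perp$. It commutes with $U$ and $\Pi$ and annihilates $K$. For $c\in\mathbb N$ put
$$A_c=\Big\{x\in A:\sum_{j\ge0}\|Q_j(x)\|^2\le c\Big\},\qquad \Omega_c=\{z:x_n\in A_c\text{ for infinitely many }n\ge0\}.$$
The sets $A_c$ increase to $A$ modulo null sets, and each $\Omega_c$ is $\hat r$-invariant.

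Let $\xi\in\pi(1_A)V$ satisfy $\|\xi(x)\|\le1$. For $x\in A$, the vector $U^n\xi(x)$ vanishes unless $n$ is the $j$-th return time for some $j\geq0$. In that case its component in $K_x^\perp$ has norm at most $\|Q_j(x)\|$. Therefore
$$\sum_{n\ge0}\|\Pi(x_n\in A_c)P\xi\|^2=\sum_{n\ge0}\|P\pi(1_{A_c})U^n\xi\|^2\le\int_{A_c}\sum_{j\geq 0}\|Q_j\|^2d\mu\le c .$$
By Borel–Cantelli, $\Pi(\Omega_c)P\xi=0$. By density, $\Pi(\Omega_c)P$ annihilates $\pi(1_A)V$.

If $\eta\in U^{-i}V$ and $n\ge i$, it follows that
$$\Pi(x_n\in A)\,\Pi(\Omega_c)P\eta=U^{-n}\Pi(\Omega_c)P\,\pi(1_A)U^n\eta=0 .$$
The events $\{x_n\in A\}$ with $n\ge i$ cover $\Omega_c$, and such $\eta$ are dense. So $\Pi(\Omega_c)P=0$ for every $c$. Finally, split $X$ into countably many invariant sets, each swept by its intersection with some $A_c$. This shows that $H_t$ is transient.

**Step 5: the bound and uniqueness.** The space $V'=\overline{P(V\ominus K)}=\overline{PV}$ is a core of $H_t$. Since $P$ commutes with $\pi$, we have $d_{V'}\le d_V-k$. Apply Lemma 1 in $H_t$, with $S$ the projection onto $V'$, $T=I-S$ and $a=1$. This gives (1.1).

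By Poincaré recurrence, $\bar\mu$-a.e. $z$ visits a given sweeping set at infinitely many indices $n\geq 0$. So the spectral measure of a transient system is singular to $\bar\mu$. In any decomposition (3), the summands are therefore the absolutely continuous and singular parts of $\Pi$ with respect to $\bar\mu$. This proves uniqueness. ∎

The implication (2) ⇒ (1) is trivial, and (3) ⇒ (2) is proved in §5.

## 4. Proof of Theorem B

An operator that intertwines $U$ and $\pi$ also intertwines $\Pi$. So part (3) follows from the singularity shown in Step 5.

**Part (1).** Let $A$ witness transience, and put
$$F=\{z:x_0\in A,\ x_n\notin A\text{ for all }n\ge1\}.\tag{4.1}$$
For $\nu$-a.e. $z$, the set $\{n\in\mathbb Z:x_n\in A\}$ is nonempty and bounded above. Hence the sets $\hat r^jF$ partition $\hat X$ modulo $\nu$, and
$$H=\bigoplus_{j\in\mathbb Z}U^{-j}\Pi(F)H.$$
Identify $\Pi(F)H$ with $L^2(F,\nu;\mathbb C^{q})$, where $\mathbb C^\infty=\ell^2$. Put $\lambda=\sum_j\hat r^j_*(\nu|_F)$, and send $U^{-j}\xi$ to $\xi\circ\hat r^{-j}$. This gives (1.2).

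Given two such models, the densities of $\lambda$ and $\lambda'$ with respect to $\lambda+\lambda'$ are invariant. Multiplying by their square roots puts both models over $\lambda+\lambda'$, with zero fibres allowed. An operator intertwining $\Pi$ is then a bounded measurable field $\Phi(z)$. It intertwines $U$ exactly when $\Phi\circ\hat r=\Phi$. A unitary field of this kind exists exactly when $\nu\sim\nu'$ and $q=q'$.

**Part (2).** After splitting $X$, both ranks are constant. An intertwiner is a bounded matrix function on $\hat X$ with
$$\Phi(z)=C'(x_0)\,\Phi(\hat rz)\,C(x_0)^*.$$
Put $\Phi_n=E_{\bar\mu}(\Phi\mid\mathcal F_n)$ for $n\ge0$. Conditioning gives $\Phi_n=C'(x_0)(\Phi_{n+1}\circ\hat r)C(x_0)^*$. So the martingale $\Phi_n$ has constant Hilbert–Schmidt $L^2$ norm, and $\Phi=\Phi_0$ is a function of $x_0$. The converse is immediate. ∎

**Computing the invariants from a filter.** For $H(M,h)$ with scaling functions $\varphi_i$, the matrix measure $\Gamma(E)=(\langle\varphi_i,\Pi(E)\varphi_j\rangle)_{ij}$ is determined by
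$$\Gamma(x_n\in Y)=\int_YM_n^*hM_n\,d\mu .$$
For scalar filters this is the measure $\hat\mu$ of [DJ]. Let $H^0$ be the $\Pi$-invariant subspace generated by the $\varphi_i$. Its spectral measure is $\operatorname{tr}\Gamma$, and its multiplicity is the rank of $d\Gamma/d\nu$. The spaces $U^{-n}H^0$ increase to $H$. Hence
$$\nu\sim\sum_{n\ge0}2^{-n}\hat r^n_*\operatorname{tr}\Gamma,\qquad q(z)=\sup_{n\ge0}\ \operatorname{rank}\frac{d\Gamma}{d\nu}(\hat r^{-n}z).$$

## 5. Constructing cores and scaling functions

**Lemma 2.** Let $H\neq0$ be transient with $q=1$.

1. For every $\varepsilon>0$ it has a core with $\int d_V\,d\mu<\varepsilon$.
2. If $r$ is ergodic, then $H\cong H(m,1)$ for a scalar filter with $m>0$ a.e.

*Proof.* Use the model $L^2(\lambda)$ and the set $F$ of (4.1). Then $\lambda(F)<\infty$. For $j\ge0$ we have $\sigma(x_0)=j$ on $\hat r^{-j}F$.

(1) Put $E_J=\bigcup_{j\ge J}\hat r^{-j}F$. For $J\ge0$, let $V$ be the space of square-integrable functions of the form $g(x_0)1_{E_J}$. It is closed and $\pi$-invariant, and $d_V\le1_{\{\sigma\ge J\}}$. Also
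$$U\big(g(x_0)1_{E_J}\big)=g(rx_0)\,1_{\{\sigma(x_0)>J\}}\,1_{E_J}\in V.$$

The space $U^{-n}V$ consists of the square-integrable functions $g(x_n)1_{E_{J-n}}$. Within $E_{J-n}$, the set $\hat r^{-j}F$ is cut out by the condition $\sigma(x_n)=j+n$. So $U^{-n}V$ contains $g(x_n)1_{\hat r^{-j}F}$ for all bounded $g$ and all $j\ge J-n$. As $n$ varies, these functions span a dense subspace. Thus $V$ is a core. Take $J$ large.

(2) Define $\gamma=1/(2\tau)$ on $A$ and $\gamma=1$ off $A$, and put
$$\varphi_0(z)=\prod_{i\ge1}\gamma(x_i)^{1/2}.$$
By transience, only finitely many factors differ from $1$. So $\varphi_0>0$ a.e., and $\varphi_0\circ\hat r=\gamma(x_0)^{1/2}\varphi_0$.

For $z\in F$, group the indices $n$ according to the successive returns of $x_0$ to $A$. This gives
$$\sum_{n\ge1}\varphi_0(\hat r^nz)^2=\sum_{n\ge1}\prod_{i=0}^{n-1}\gamma(r^ix_0)=\sum_{j\ge0}\tau(\rho^jx_0)\prod_{i=0}^{j}\gamma(\rho^ix_0)\le\sum_{j\ge0}2^{-j-1}=1 .$$
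So $\varphi_0^2\lambda$ has mass at most $\lambda(F)$ outside $E_0$. On $E_0$ we have $\varphi_0=1$. Consequently each set $\{\sigma(x_0)=j\}$ has mass at most $2\lambda(F)$. The image of $\varphi_0^2\lambda$ under $x_0$ is therefore $w\mu$, with $w<\infty$ a.e.

Let $Y=\{w=0\}$. Then $\lambda(x_0\in Y)=0$, and by invariance $\lambda(rx_0\in Y)=0$. Thus $r^{-1}Y\subset Y$ modulo $\mu$. Since $r$ is ergodic and $\lambda\ne0$, we get $w>0$ a.e.

Put $\varphi=\varphi_0/\sqrt{w(x_0)}$. The map $g\mapsto g(x_0)\varphi$ is an isometry of $L^2(\mu)$ onto a subspace $V$, and
$$U\varphi=m(x_0)\varphi,\qquad m=\sqrt{\gamma w/(w\circ r)}>0 .$$
So $UV\subset V$, and $\mathcal Lm^2=1$ by (2.1). Since $\varphi\circ\hat r^{-n}/\varphi$ is a positive function of $x_n$, the space $U^{-n}V$ consists of all square-integrable functions $g(x_n)\varphi$. These spaces have dense union, because $\varphi^2\lambda$ is a probability measure equivalent to $\lambda$. Hence $H\cong H(m,1)$. ∎

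**Proof of Theorem A, (3) ⇒ (2).** By (1.2), $H_t$ is the direct sum over $i\ge1$ of the systems $H_i=L^2(\{q_t\ge i\},\lambda)$. Each nonzero $H_i$ is transient of multiplicity one. Choose cores $V_i\subset H_i$ with $\int d_{V_i}\,d\mu<2^{-i}$. Add to their direct sum the rank $k$ core of $H_\flat$. The result is a core of a.e. finite dimension. ∎

**Proof of Theorem C.** A filter pair of size $d$ gives a core with $d_V\le d$. Theorem A then gives the decomposition and the inequality $k+p\le d$.

Conversely, $H_\flat\cong H(C,I)$, and Lemma 2(2) applies to $H_1,\dots,H_p$. This gives the normal form, which has size $k+p$. Padding both matrices with zeros gives any larger size. ∎

**Example: a fundamental domain is not enough.** Let $r$ be the one-sided shift on fair bits. Then $\hat X=\{0,1\}^{\mathbb Z}$ and $x_n=(\omega_n,\omega_{n-1},\dots)$. Under $\nu_0$, let $\omega_{2^l}=1$ for all $l\ge0$, and let the other bits be independent and fair.

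The set $E=\{\omega_{2^l}=1\text{ for all }l\}$ carries $\nu_0$, and $\nu_0(\hat r^jE)=0$ for $j\ne0$. So $\lambda=\sum_j\hat r^j_*\nu_0$ has a fundamental domain. For $n\ge1$, the law of $x_n$ under $\nu_0$ is at most $2n\,\mu$. Hence (1.2) defines a covariant system on $L^2(\lambda)$ of multiplicity one.

Suppose it were transient. Some $j$ would then be the last index of a visit to $A$ with $\nu_0$-probability $\delta>0$. For all large $n$,
$$\delta\le\nu_0\big(\sigma(x_n)=n-j\big)\le2n\,\mu(\sigma=n-j).$$
This contradicts $\sum_n\mu(\sigma=n-j)\le1$. The system has no flat summand either, since $\bar\mu$ is recurrent. By Theorem A, every core of it has $d_V=\infty$ a.e.

Since $H$ is always a core of itself, this also shows that the finiteness hypothesis in Theorem A cannot be dropped.

## 6. Wavelet frames

We now work on the torus. The averaging in the next lemma adapts the quasi-affine method of Ron and Shen [RS].

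**Lemma 3.** Suppose a transient system has a wavelet frame with $L$ generators and bounds $a,b$. Then there is an integrable function $t\ge0$ on $X$ such that
$$\sum_{ry=x}t(y)\le t(x)+Lb\quad\mu\text{-a.e.},\tag{6.1}$$
$$\liminf_{n\to\infty}t(x_n)\ge a\,q(z)\quad\nu\text{-a.e.}\tag{6.2}$$

*Proof.* Define $G$ by $\langle f,Gf\rangle=\sum_l\int|[\psi_l,f]|^2d\mu$. By Parseval's identity, the frame condition reads
$$aI\le\sum_{j\in\mathbb Z}U^{-j}GU^j\le bI.$$
The operator $G$ commutes with $\pi$, and $G\le bI$ gives $[\psi_l,\psi_l]\le b$ a.e. The operator $T=\sum_{j\ge0}U^{-j}GU^j$ also commutes with $\pi$, and $U^{-n}TU^n\downarrow0$.

For $j\ge1$ define a positive form by
$$\langle f,S_jf\rangle=N^{-j}\sum_l\int|[U^j\psi_l,f]|^2d\mu .$$
Fix $J$. Partition $X$ into finitely many Borel sets on each of which $r^J$ is injective. Let $u$ be the random function that takes independent uniform signs on these sets. For $j\le J$, the cross terms cancel in expectation, so
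$$\mathbb E|\mathcal L^j(ug)|^2=N^{-j}\mathcal L^j|g|^2.$$
By (2.1), $[\psi_l,U^{-j}\pi(u)f]=\mathcal L^j\big(u\,[U^j\psi_l,f]\big)$. Therefore
$$\mathbb E\,\langle\pi(u)f,U^jGU^{-j}\pi(u)f\rangle=\langle f,S_jf\rangle\qquad(1\le j\le J).\tag{6.3}$$
It follows that $S=\sum_{j\ge1}S_j$ is a bounded operator with $S\le bI$. It commutes with $\pi$.

We next show that $S+T\ge aI$. Suppose $[f,f]\le c$ and $f=\Pi(E)f$, where $E$ is a finite union of translates of the fundamental domain. Such $f$ are dense. The vector $f_j=U^{-j}\pi(u)f$ satisfies $f_j=\Pi(\hat r^jE)f_j$ and $[f_j,f_j]=\mathcal L^j[f,f]\le c$. Cauchy–Schwarz in each fibre gives
$$\langle f_j,Gf_j\rangle\le c\sum_l\|\Pi(\hat r^jE)\psi_l\|^2 .$$
The right side is summable in $j$ and does not depend on $u$. Apply the lower frame bound to $\pi(u)f$. Use (6.3) for $1\le j\le J$ and the last estimate for $j>J$. Letting $J\to\infty$ gives $a\|f\|^2\le\langle f,(S+T)f\rangle$.

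Now put
$$t=\operatorname{tr}S=\sum_l\sum_{j\ge1}N^{-j}[U^j\psi_l,U^j\psi_l].$$
Its integral is $\sum_l\|\psi_l\|^2/(N-1)$. By (2.1), $N\mathcal Lt=t+\sum_l[\psi_l,\psi_l]$, which gives (6.1). Lemma 1 gives (6.2). ∎

**Proof of Theorem D.** The map $r$ is ergodic and $|m|\not\equiv1$. By Theorem A, $H(m,1)$ has $k=0$ and is transient of multiplicity one. So Lemma 3 applies to the sum of $s$ copies, with $q=s$. Fix a conull set $X_0$, closed under taking preimages, on which $t$ is finite and (6.1) holds.

Put $W=|m|^2/N$ and $W_i(y)=W(y)W(ry)\cdots W(r^{i-1}y)$. Under the probability measure $\Gamma\ll\nu$ of §4, the sequence $(x_n)_{n\ge0}$ is a Markov chain. It starts with law $\mu$ and moves from $x$ to $y\in r^{-1}x$ with probability $W(y)$.

Let $\epsilon_c(x)$ be the probability that the chain started at $x$ ever meets $\{t<c\}$. We use two facts.

* **(a)** If $y\in r^{-i}x$ and $W_i(y)>\epsilon_c(x)$, then $t(y)\ge c$. This holds because the chain reaches $y$ at time $i$ with probability $W_i(y)$.
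* **(b)** If $\liminf t(x_n)>c$ almost surely, then $\epsilon_c(x_n)\to0$ almost surely. Indeed, $\epsilon_c(x_n)=\Gamma(\exists i\ge n:t(x_i)<c\mid\mathcal F_n)$ is a nonnegative supermartingale whose means tend to $0$.

Put $\theta=Lb/(N-1)$, and suppose for a contradiction that $as>\theta$. Inequality (6.1) can be written as
$$\sum_{ry=x}(t(y)-\theta)\le t(x)-\theta .\tag{6.4}$$

*Step 1: every $x\in X$ has an iterated preimage $y\in r^{-i}x$ such that $W_i(y)>0$ and $W>0$ on $\bigcup_{j\ge1}r^{-j}y$.*

The chain can reach a nonperiodic point from $x$ with positive probability. This is trivial if $x$ is not periodic. Otherwise, follow the cycle of $x$ backwards to its first point with $W<1$. That point has a sibling (another point with the same image) where $W>0$, and the sibling is not periodic.

For a nonperiodic point $v$, the sets $r^{-j}v$ are disjoint. So only finitely many of them contain a zero of $W$. Follow any path of positive probability from $v$ beyond these levels.

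*Step 2: $t(x_n)\to\infty$ almost surely.*

Choose $c$ with $\theta<c<as$. By (6.2) and (b), almost every path lies in $X_0$ and has $\epsilon_c(x_n)\to0$. Suppose that along a subsequence of such a path $t(x_n)\le R$. By compactness we may assume that $x_n\to x$ along it. Take $y\in r^{-i}x$ from Step 1, and choose $y_n\in r^{-i}x_n$ with $y_n\to y$.

Fix $j$. By continuity, $W_{i+j}$ is bounded below by a positive constant on $r^{-j}y_n$ for large $n$ in the subsequence. By (a), eventually $t\ge c$ at all $N^j$ points of $r^{-j}y_n$. Iterating (6.4) and (6.1) gives
$$N^j(c-\theta)\le t(y_n)-\theta\le R+iLb .$$
This is false for large $j$.

*Step 3: the contradiction.*

The set $\{W=1\}$ is finite, since the siblings of its points are zeros of $W$. It contains no periodic orbit. By compactness, there are $J$ and $\delta>0$ such that among any $J$ consecutive points of a path, at least one has $W\le1-\delta$.

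Take $c=JLb+1$. By Step 2 and (b), almost surely $\epsilon_c(x_n)<\delta/N$ for all large $n$. Suppose $W(x_{n+1})\le1-\delta$ for such an $n$. Then $x_{n+1}$ has a sibling $y$ with $W(y)\ge\delta/N$, and $t(y)\ge c$ by (a). So (6.1) gives
$$t(x_{n+1})\le t(x_n)+Lb-c.$$
At every other step, $t(x_{n+1})\le t(x_n)+Lb$. Hence $t(x_{n+J})\le t(x_n)-1$ for all large $n$, which contradicts $t\ge0$. Therefore $as\le\theta$, as claimed.

*Sharpness.* Let $V$ be the defining core of $H(m,1)$. The space $U^{-1}V\ominus V$ has constant dimension $N-1$ [DJ, Theorem 4.1]. Also $\bigcap_nU^nV=0$, because $|m|\ne1$ on a set of positive measure [BLPRR]. So a measurable orthonormal basis of the fibres of $U^{-1}V\ominus V$ gives $N-1$ orthonormal wavelets. Use these in each of the $s$ copies. ∎

**Proof of the Corollary.** The inflated fractal space with digits $\mathcal D$ is $H(m,1)$ for
$$m(x)=(\#\mathcal D)^{-1/2}\sum_{v\in\mathcal D}e^{2\pi ivx};$$
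see [DJ2] and [BMPR, §2]. This filter has finitely many zeros, and $1<\max|m|^2=\#\mathcal D<N$.

The gasket space [DMP] has $N=4$ and $m(z,w)=(1+z+w)/\sqrt3$ on $\mathbb T^2$. This filter has two zeros, and $\max|m|^2=3$.

In both cases Theorem D applies with $s=1$ and $a=b$. ∎
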